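\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\pqm}{(\mathbf Q)_{\mu}}
\newcommand{\prl}{(\mathbf P)_{\lambda}}
\newcommand{\ple}{(\mathbf L)_{\omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Uniqueness on symmetric convex domains]{Uniqueness for the Lane--Emden equation on convex domains with reflection symmetries and the Rabinowitz continuum of Gelfand problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unbounded end of the Rabinowitz continuum of a subcritical Gelfand problem is governed by the Lane--Emden equation $-\Delta u=u^p$. Its positive solution on a convex domain is conjectured to be unique. This was recently proved in the plane, while for $N\ge3$ the available results concern balls or are perturbative, with thresholds depending on the domain. We prove uniqueness and nondegeneracy, in every dimension and for $1<p\le 1+\frac1{13N}$, on all bounded convex domains with $N$ independent hyperplanes of symmetry. No assumption is made on the eccentricity or the regularity of the domain, or on the energy or the Morse index of the solution. As a consequence, the Gelfand problem on these domains has exactly two solutions for small values of the parameter. We also answer in the negative, for every dimension and exponent in question, an open problem of Bartolucci, Jevnikar, Wei and Wu about Grad--Shafranov type equations on convex domains.
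\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $\om\subset\R^N$, $N\ge2$, be a bounded convex domain and let $p>1$ be subcritical. Our starting point is the study in \cite{BJWW} of the Rabinowitz continuum of the Gelfand problem
$$
\begin{cases}-\Delta v=\mu(1+v)^p&\text{in }\om\\ v>0&\text{in }\om\\ v=0&\text{on }\pa\om.\end{cases}\qquad\pqm
$$
There are at least two solutions for each $\mu$ below an extremal value \cite{CR}, and the continuum issuing from $(\mu,v)=(0,0)$ becomes unbounded as $\mu\to0^+$ \cite{Lions}. The function $u=\mu^{1/(p-1)}(1+v)$ solves $-\Delta u=u^p$ with boundary value $\mu^{1/(p-1)}$. Hence a description of the unbounded end requires the classification of the solutions of
$$
\begin{cases}-\Delta u+\omega u=u^p&\text{in }\om\\ u>0&\text{in }\om\\ u=0&\text{on }\pa\om\end{cases}\qquad\ple
$$
for $\omega=0$. We allow any constant $\omega\ge0$, since this costs nothing. Solutions are always understood to be in $C^2(\om)\cap C(\overline\om)$.

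A well-known conjecture, usually attributed to Dancer \cite{Dancer}, asserts that $(\mathbf L)_0$ has exactly one solution on a convex domain. For balls this follows from \cite{GNN}. In the plane it was proved for domains which are symmetric and convex in two orthogonal directions \cite{Dancer,DGP}, then among least energy solutions \cite{Lin}, and very recently in general.

\medskip
\noindent{\bf Theorem A} (\cite{CLPZZ} for smooth domains, \cite{BCDT}). {\it If $\om\subset\R^2$ is bounded and convex and $p>1$, then $(\mathbf L)_0$ has exactly one solution.}
\medskip

\noindent These proofs rest on the topology of nodal lines or on Cauchy--Riemann type systems, and the conjecture is open for $N\ge3$, see \cite[Remark 1.2]{CLPZZ}. In higher dimension uniqueness is known for domains close to a ball \cite{Zou}, for $p$ close to $1$ \cite{Lin,DGP}, and on symmetric domains for $p$ close to $\frac{N+2}{N-2}$ \cite{Grossi}. In the last two results the threshold comes from a compactness argument and depends on $\om$. We don't know of a result in the literature which gives, for a single exponent $p$, uniqueness on all boxes or on all ellipsoids of $\R^3$.

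\medskip
\noindent{\bf Definition.} {\it We say that $\om$ is {\bf reflection symmetric} if it is invariant under the reflections across $N$ hyperplanes whose unit normals $\nu_1,\dots,\nu_N$ are linearly independent.}
\medskip

\noindent The hyperplanes meet at the barycenter of $\om$, which we take as the origin. They need not be orthogonal. Thus the class contains all boxes, ellipsoids and right circular cylinders, all convex domains symmetric in the coordinate hyperplanes, and all regular polytopes, including the simplex. Our main result is the following.

\begin{thm}\label{thm1}
Let $N\ge2$, let $\om\subset\R^N$ be bounded, convex and reflection symmetric, let $\omega\ge0$ and
\begin{equation}\label{range}
1<p\le1+\frac1{13N}.
\end{equation}
Then $\ple$ has exactly one solution $U$. It has Morse index one and it is nondegenerate, that is, $-\Delta+\omega-pU^{p-1}$ has trivial kernel under Dirichlet conditions. Moreover, the Hessian of $U^{-\frac25(p-1)}$ is positive definite in $\om$.
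\end{thm}

\noindent The range \eqref{range} is independent of $\om$ and $\omega$, and its length has the same order in $N$ as the length $\frac4{N-2}$ of the subcritical range. The usual comparison with the first Dirichlet eigenfunction cannot give such a statement, because the relative gap between the first two eigenvalues tends to zero on elongated domains. Theorem \ref{thm1} falls short of the full conjecture in two respects: we need the symmetries, and we cover only a fixed fraction of the subcritical exponents. The constant $13$ is not optimal.

As a consequence we identify the unbounded end of the Rabinowitz continuum.

\begin{thm}\label{thm2}
Let $\om$ and $p$ be as in Theorem \ref{thm1} and let $U$ be the solution of $(\mathbf L)_0$. There is $\mu_0=\mu_0(\om,p)>0$ such that $\pqm$ has exactly two solutions $\underline v_\mu$, $\overline v_\mu$ for $0<\mu<\mu_0$. They form two $C^1$ curves in $C(\overline\om)$, and
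$$
\underline v_\mu\to0,\qquad \mu^{\frac1{p-1}}\,\overline v_\mu\to U\qquad\text{uniformly as }\mu\to0^+.
$$
\end{thm}

The method proposed in \cite{BJWW} to follow the whole continuum is based on the plasma problem
$$
\begin{cases}-\Delta\psi=[\alpha+\lm\psi]_+^p&\text{in }\om\\ \ino[\alpha+\lm\psi]_+^p=1\\ \psi=0&\text{on }\pa\om\end{cases}\qquad\prl
$$
in the unknowns $(\alpha,\psi)$. Here $\om$ is of class $C^3$, $|\om|=1$ and $1<p<p_N$, where $p_2=+\infty$ and $p_N=\frac N{N-2}$ for $N\ge3$. Let $\lm_+(\om,p)>0$ be the supremum of those $\overline\lm$ such that all solutions with $\lm<\overline\lm$ have $\alpha>0$. Let $\lm_*(\om,p)$ be defined in the same way, with $\alpha>0$ replaced by the positivity of the first eigenvalue of the linearized constrained problem. We will need only the following property of $\lm_*$.

\medskip
\noindent{\bf Theorem B} (\cite[Theorem 1.1]{BJWW}). {\it If $0\le\lm<\lm_*(\om,p)$, then $\prl$ has exactly one solution.}
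\medskip

\noindent It is shown in \cite{BJWW} that, if $\lm_*>\lm_+$, then $\lm$ parametrizes the continuum up to its unbounded end, and it is asked there whether $\lm_*>\lm_+$ on every convex domain. The answer is negative, even for ellipsoids.

\begin{thm}\label{thm3}
Let $N\ge2$ and $1<p<p_N$. There is $r_0=r_0(N,p)>0$ such that $\lm_*(\om,p)\le\lm_+(\om,p)$ for every convex domain $\om$ of class $C^3$ with unit volume and inradius less than $r_0$.
\end{thm}

Let us describe the proof of Theorem \ref{thm1}. We compare an arbitrary solution $u$ with one particular solution $U$, through a Bochner identity for $g=\log(u/U)$ with respect to the measure $u^2dx$. With this weight, the curvature term contains the Hessian of $\log U$ and not that of $\log u$. All we need to know about $u$ is then a Poincar\'e inequality for odd functions, which the moving plane method provides with exactly the right constant. What is left is an error term of relative size $N(p-1)$. We absorb it by a quantitative convexity estimate for $U$, whose constants do not depend on the domain or on the dimension.

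Several ingredients have well-known antecedents. Nonlinear Bochner identities were used to prove rigidity in \cite{GS,BE,BVV}. The combination of the Bochner formula with a Poincar\'e inequality for odd functions appears, for linear problems and log-concave measures, in \cite{Klartag,BC}. The stability of solutions on half domains is a main tool in \cite{DGP}. Solutions with $U^{-(p-1)/2}$ convex are constructed in \cite{Lin,LV}, see also \cite{GMS}. That property is not strong enough for our purposes, and we prove a stronger one by the deformation method of \cite{CF,KL}.

\section{Preliminary estimates for positive solutions}\label{sec2}
In Sections \ref{sec2}--\ref{sec6} the assumptions of Theorem \ref{thm1} are in force. Solutions are smooth in $\om$. For a solution $u$ we set
$$
\eps=p-1,\quad \varphi=-\log u,\quad y=\nabla\varphi,\quad H=D^2\varphi,\quad V=u^\eps,\quad dm=u^2dx,
$$
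and $L=\Delta-2y\cdot\nabla=u^{-2}\dive(u^2\nabla\,\cdot\,)$. Then $\nabla V=-\eps Vy$, and the equation and its derivatives read
\begin{equation}\label{eqs}
\Delta\varphi=|y|^2+V-\omega,\qquad Ly=-\eps Vy,\qquad LH=2H^2-\eps VH+\eps^2V\,y\otimes y.
\end{equation}
Testing $\ple$ with $(u-\delta)_+$ shows that $\nabla u\in L^2(\om)$. Therefore the compactly supported functions $\chi_\delta=\min\{1,(u/\delta-1)_+\}$ increase to $1$ as $\delta\searrow0$ and satisfy
\begin{equation}\label{cut}
\ino|\nabla\chi_\delta|^2dm\le4\int_{\{u<2\delta\}}|\nabla u|^2dx\to0 .
\end{equation}
The next lemma replaces boundary regularity. The two-point argument in its proof is of the type used in \cite{AC}.

\begin{lemma}\label{lip}
Let $u$ and $U$ solve $\ple$. Then $\log(u/U)$ is bounded and Lipschitz in $\om$. The same is true of $\psi/u$ whenever $\psi\in C^2(\om)\cap C(\overline\om)$ solves
\begin{equation}\label{lin}
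-\Delta\psi+\omega\psi=pu^{p-1}\psi\ \text{ in }\om,\qquad\psi=0\ \text{ on }\pa\om.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the first Dirichlet eigenvalue of $\om$, let $\phi_1>0$ be its eigenfunction with $\max\phi_1=1$, and let $d$ be the diameter of $\om$. The function $\ell=-\log\phi_1\ge0$ is convex \cite{BL}, whence $|\nabla\ell|\ge\ell/d$. Put $L_1=\Delta-2\nabla\ell\cdot\nabla$, so that $L_1\ell=\Lambda-|\nabla\ell|^2$.

Let $f$ be one of $u$, $U$, $\pm\psi$. Then $-\Delta f=cf$, where $c$ is bounded and $c\le\Lambda/2$ outside a compact subset of $\om$. Choose $C>0$ such that $z=f-C\phi_1\le0$ on that subset. On $\{z>0\}$ we have $-\Delta z\le\frac\Lambda2z$. Testing with $(z-\delta)_+$ and letting $\delta\to0$ gives $z\le0$. Thus $h=f/\phi_1$ is bounded, and so is $L_1h=(\Lambda-c)h$, say $|L_1h|\le C_1$.

Let $\varpi(r)=K(2dr-r^2)$ with $4K>C_1+\Lambda$, and for $0<\delta<1$ consider
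$$
\Phi(x,x')=h(x)-h(x')-\varpi(|x-x'|)-\delta\ell(x)-\delta\ell(x').
$$
If $\Phi$ is positive somewhere, it has a maximum at a point of $\om\times\om$ with $x\ne x'$. Take an orthonormal basis with $e_N=(x-x')/|x-x'|$. Add the second derivatives of $\Phi$ in the directions $(e_i,e_i)$, $i<N$, and $(e_N,-e_N)$. Since the gradient of $\Phi$ vanishes, we get
\begin{align*}
0&\ge L_1h(x)-L_1h(x')-4\varpi''+2\varpi'\,\big(\nabla\ell(x)-\nabla\ell(x')\big)\cdot e_N-\delta L_1\ell(x)-\delta L_1\ell(x')\\
&\ge-2C_1+8K-2\Lambda>0 .
\end{align*}
Hence $\Phi\le0$ for every $\delta$, and $h$ is Lipschitz.

It remains to show that $\inf u/\phi_1>0$, the proof for $U$ being the same. We have $L_1(1/\ell)\ge d^{-2}-\Lambda\ell^{-2}$. So, with $K'=2(\Lambda+\omega)d^2$, the function $w=\phi_1(1+K'/\ell)$ satisfies
$$
\Delta w-\omega w=\phi_1\big(K'L_1(1/\ell)-(\Lambda+\omega)(1+K'/\ell)\big)\ge0
$$
on $\{\ell>\ell_0\}$ for $\ell_0$ large. Since $\Delta u-\omega u\le0$, the maximum principle gives $u\ge c_0w\ge c_0\phi_1$ on that set, for some $c_0>0$.
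\end{proof}

A \emph{ground state} is a solution of $\ple$ which attains
$$
S(\om,\omega)=\inf_{w\in H^1_0(\om)\setminus\{0\}}\frac{\ino|\nabla w|^2+\omega w^2}{\|w\|_{p+1}^2}.
$$
Since $p$ is subcritical, ground states exist, have Morse index one and satisfy $\ino U^{p+1}=S^{\frac{p+1}{p-1}}$. We recall a standard compactness property.

\begin{lemma}\label{comp}
Let $\om_j$ be convex domains converging to $\om$ in the Hausdorff distance, let $0\le\omega_j\to\omega$, and let $U_j$ be corresponding ground states. Then a subsequence of $U_j$ converges in $C^2_{\rm loc}(\om)$ to a ground state of $\ple$.
\end{lemma}

\begin{proof}
We have $(1-\delta_j)\om\subset\om_j\subset(1+\delta_j)\om$ with $\delta_j\to0$, so $S(\om_j,\omega_j)\to S(\om,\omega)$. After extension by zero, a subsequence of $U_j$ converges weakly in $H^1(\R^N)$ and strongly in $L^{p+1}$. The limit vanishes outside the convex set $\om$, so it belongs to $H^1_0(\om)$. It is therefore a nontrivial minimizer and a weak solution. The subcritical bootstrap gives uniform $L^\infty$ bounds, and interior estimates give the convergence in $C^2_{\rm loc}$. Continuity up to the boundary follows by using barriers on supporting half-spaces.
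\end{proof}

\section{Spectral estimates for the linearized problem}
The symmetry of $\om$ enters through the following result, which requires no regularity of $\pa\om$.

\medskip
\noindent{\bf Theorem C} (\cite[Theorem 1.3]{BN}). {\it Let $\om$ be bounded, convex and symmetric across $\{x\cdot\nu=0\}$, and let $f$ be locally Lipschitz on $[0,\infty)$. If $-\Delta u=f(u)$ and $u>0$ in $\om$, and $u=0$ on $\pa\om$, then $u$ has the same symmetry and $\pa_\nu u<0$ in $\om\cap\{x\cdot\nu>0\}$.}
\medskip

\noindent Let $R_j$ be the reflection across $\nu_j^\perp$ and let $\om_j^+=\om\cap\{x\cdot\nu_j>0\}$. We call a function \emph{even} if it is invariant under all the $R_j$. By Theorem C and \eqref{eqs}, every solution $u$ is even, and $\eta_j=y\cdot\nu_j$ is a positive solution of $L\eta_j+\eps V\eta_j=0$ in $\om_j^+$. Picone's identity then gives
\begin{equation}\label{picone}
\int_{\om_j^+}\big(|\nabla f|^2-\eps Vf^2\big)\,dm\ge\int_{\om_j^+}\eta_j^2\,|\nabla(f/\eta_j)|^2\,dm
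\end{equation}
for Lipschitz functions $f$ with compact support in $\om_j^+$. By approximation in $H^1$ and Fatou's lemma, \eqref{picone} also holds if $f$ is Lipschitz, has compact support in $\om$ and vanishes on $\nu_j^\perp$.

\begin{lemma}\label{poinc}
Let $u$ solve $\ple$ and let $g\in C^\infty(\om)$ be even, with $\nabla g$ bounded and $D^2g\in L^2(dm)$. Then
$$
\eps\ino V|\nabla g|^2dm\le\ino|D^2g|^2dm .
$$
\end{lemma}

\begin{proof}
We must show that the symmetric matrix
$$
\mathsf A_{ik}=\ino\big(\nabla\pa_ig\cdot\nabla\pa_kg-\eps V\,\pa_ig\,\pa_kg\big)\,dm
$$
has nonnegative trace. Since $u$ and $g$ are even, $\mathsf A$ commutes with each $R_j$. Hence each $\nu_j$ is an eigenvector of $\mathsf A$. The function $\pa_{\nu_j}g$ is odd under $R_j$. Taking $f=\chi_\delta\,\pa_{\nu_j}g$ in \eqref{picone} and using \eqref{cut}, we obtain $\mathsf A\nu_j\cdot\nu_j\ge0$. As the $\nu_j$ form a basis, all the eigenvalues of $\mathsf A$ are nonnegative.
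\end{proof}

\begin{lemma}\label{even}
Every solution $\psi$ of \eqref{lin} is even.
\end{lemma}

\begin{proof}
The function $g=(\psi-\psi\circ R_j)/u$ is bounded by Lemma \ref{lip}. It vanishes on $\nu_j^\perp$ and solves $Lg+\eps Vg=0$. For $f=\chi_\delta g$, the left side of \eqref{picone} therefore equals $\int_{\om_j^+}g^2|\nabla\chi_\delta|^2dm$, which tends to zero. It follows that $g=c\,\eta_j$ in $\om_j^+$ for a constant $c$. But $\eta_j=\pa_{\nu_j}\varphi$ is unbounded, since $\varphi\to+\infty$ at $\pa\om$. Hence $c=0$.
\end{proof}

\section{Comparison with an admissible solution}
From now on $\theta=\frac25\eps$.

\medskip
\noindent{\bf Definition.} {\it A solution of $\ple$ is {\bf admissible} if}
\begin{equation}\label{adm}
H+\theta\,y\otimes y\ge\frac{\eps}{40}\,V\,I\qquad\text{in }\om .
\end{equation}
Since $D^2(u^{-\theta})=\theta u^{-\theta}(H+\theta\,y\otimes y)$, this is a quantitative form of the convexity of $u^{-\theta}$.

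\begin{prop}\label{rig}
If $\ple$ has an admissible solution $U$, then $U$ is the only solution and it is nondegenerate.
\end{prop}

\begin{proof}
Let $u$ be any solution. The symbols $y,V,L,dm,\chi_\delta$ refer to $u$, while $\bar y,\bar H,\bar V$ refer to $U$. Set
$$
g=\log\frac uU,\quad Z=\nabla g=\bar y-y,\quad q=|Z|^2,\quad\beta=V-\bar V,\quad\zeta=\bar y\cdot Z,\quad E=Lg .
$$
The function $g$ is even. By Lemma \ref{lip}, $Z$ is bounded and $u|\bar y|\le C|\nabla U|$, so that $\zeta\in L^2(dm)$.

By \eqref{eqs} we have $\Delta g=|\bar y|^2-|y|^2-\beta$ and $L\bar y=2\bar HZ-\eps\bar V\bar y$. Consequently
\begin{equation}\label{alg}
E=q-\beta,\qquad 2\zeta=\Delta g+E+2\beta,\qquad \bar V|Z|^2=V|Z|^2-\beta q,
\end{equation}
and
\begin{equation}\label{LZ}
LZ=2\bar HZ-\eps VZ+\eps\beta\,\bar y .
\end{equation}

\smallskip
\noindent\emph{Step 1: the Bochner inequality.} Since $U$ is admissible, $2\bar HZ\cdot Z\ge\frac\eps{20}(\bar V|Z|^2-16\zeta^2)$. Hence \eqref{LZ} and the last identity in \eqref{alg} give
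$$
-Z\cdot LZ\le\frac{19}{20}\,\eps V|Z|^2+\frac{\eps}{20}\,F,\qquad F:=16\zeta^2-20\beta\zeta+\beta q\in L^1(dm).
$$
We multiply by $\chi_\delta^2$ and integrate by parts. With norms in $L^2(dm)$,
$$
\|\chi_\delta D^2g\|^2\le\frac\eps{20}\ino\chi_\delta^2\big(19V|Z|^2+F\big)dm+2\sup|Z|\,\|\chi_\delta D^2g\|\,\|\nabla\chi_\delta\| .
$$
In view of \eqref{cut}, this shows first that $A:=\ino|D^2g|^2dm$ is finite, and then that
$$
20A\le19\,\eps\ino V|Z|^2dm+\eps\ino F\,dm .
$$
By Lemma \ref{poinc} the first term on the right is at most $19A$. Thus
\begin{equation}\label{AF}
A\le\eps\ino F\,dm .
\end{equation}

\smallskip
\noindent\emph{Step 2: the error term.} At each point choose a unit vector $e$ with $Z=|Z|e$, and put $a=D^2g(e,e)$. Then $u^{-2}\dive(u^2qZ)=q(E+2a)$. Testing with $\chi_\delta$ and using \eqref{cut}, we find
\begin{equation}\label{null}
\ino q(E+2a)\,dm=0 .
\end{equation}
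By \eqref{alg} we have $q=\beta+E$ and $\zeta=\beta+\frac12(\Delta g+E)$, whence
$$
F=-3\beta^2+6\beta\Delta g+7\beta E+4(\Delta g+E)^2 .
$$
It follows that
\begin{align*}
F-7q(E+2a)&=-3\beta^2+2\beta(3\Delta g-7a)-3E^2+2E(4\Delta g-7a)+4(\Delta g)^2\\
&\le\tfrac13(3\Delta g-7a)^2+\tfrac13(4\Delta g-7a)^2+4(\Delta g)^2 .
\end{align*}
The three quantities which are squared in the last line are the scalar products of $D^2g$ with the matrices $3I-7e\otimes e$, $4I-7e\otimes e$ and $I$. The squared norms of these matrices are $9N+7$, $16N-7$ and $N$. Therefore
$$
F-7q(E+2a)\le\frac{37}3\,N\,|D^2g|^2 .
$$
Together with \eqref{AF}, \eqref{null} and \eqref{range}, this yields $A\le\frac{37}3N\eps A\le\frac{37}{39}A$. So $A=0$, and then $Z=0$ by Lemma \ref{poinc}. Hence $\beta=q-E=0$, that is, $u=U$.

\smallskip
\noindent\emph{Step 3: nondegeneracy.} Let $u=U$ and let $\psi$ solve \eqref{lin}. By Lemmas \ref{lip} and \ref{even}, the function $g=\psi/U$ is bounded, Lipschitz and even. It solves $Lg=-\eps Vg$. This time we set
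$$
Z=\nabla g,\quad q=0,\quad\beta=\eps Vg,\quad\zeta=y\cdot Z,\quad E=Lg .
$$
Barred and unbarred quantities now coincide. The identities \eqref{alg} hold by definition, \eqref{LZ} follows by differentiating the equation for $g$, and \eqref{null} is trivial. These are the only identities used in Steps 1 and 2. We conclude again that $\beta=0$, that is, $\psi=0$.
\end{proof}

\section{A uniform lower bound for the Hessian}
In this section $\pa\om$ is smooth and has positive principal curvatures. Let $u$ solve $\ple$, so that $u\in C^2(\overline\om)$. On $\pa\om$ we have $\nabla u\ne0$ by the Hopf lemma, and $-D^2u$ is positive definite on the tangent space. Hence $K\nabla u\otimes\nabla u-D^2u$ is positive definite on $\pa\om$ for $K$ large. Since $uH=u^{-1}\nabla u\otimes\nabla u-D^2u$, it follows that
\begin{equation}\label{bdry}
H\ge\frac cu\,I\qquad\text{near }\pa\om
\end{equation}
for some $c>0$, as in \cite{Korevaar}. The constant $c$ and the width of the neighborhood are stable under small $C^2$ perturbations of $u$ and $\om$.

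\begin{prop}\label{hess}
If $H+\theta\,y\otimes y$ is positive definite in $\om$, then $u$ is admissible.
\end{prop}

\begin{proof}
Put $Y=|y|^2$, $s=V/\max V\in(0,1]$ and $b=(1+s/4)^{-1}\in[\frac45,1)$. Let $\kappa$ be the largest number such that
$$
M:=H+\theta\,y\otimes y-kI\ge0\ \text{ in }\om,\qquad\text{where }k=\tfrac12\kappa\eps\,bV .
$$
By the assumption and \eqref{bdry}, $\kappa>0$, and there are $x_1\in\om$ and a unit vector $e$ with $M(x_1)e=0$. If $\kappa\ge\frac1{15}$, then $k\ge\frac2{75}\eps V$ and \eqref{adm} follows. We argue by contradiction and assume that $\kappa<\frac1{15}$.

We regard $k$ as a function of $\varphi$. Since $1-b=bs/4$, we have $b'=\eps b(1-b)$, and so
\begin{equation}\label{kk}
k'=-\eps bk,\qquad k''=\eps^2b(2b-1)k\ge0 .
\end{equation}

\smallskip
\noindent\emph{Step 1: a lower bound for the gradient.} Let $f$ be the restriction of $\varphi$ to a unit speed segment which starts at a minimum point of $\varphi$. Then $f''+\theta f'^2\ge k(f)$ and $f'(0)=0$. Hence $f'\ge0$ and
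$$
\big(e^{2\theta f}f'^2\big)'\ge2e^{2\theta f}k(f)f' .
$$
The function $e^{2\theta\varphi}k(\varphi)$ is nonincreasing, by \eqref{kk} and because $\eps b\ge2\theta$. Integrating, we obtain everywhere in $\om$
\begin{equation}\label{grad}
Y\ge2k\,(\varphi-\min\varphi)=\kappa bV\log\frac1s\ge\frac45\,\kappa V\log\frac1s .
\end{equation}

\smallskip
\noindent\emph{Step 2: the maximum principle.} Let $t=y(x_1)\cdot e$ and $\xi(x)=e+\theta t(x-x_1)$. The function $M\xi\cdot\xi$ is nonnegative and vanishes at $x_1$. Writing $M_{ee}=Me\cdot e$, at $x_1$ we therefore have $\nabla M_{ee}=0$ and
\begin{equation}\label{mp}
0\le LM_{ee}+4\theta t\,(\dive M)\cdot e+2\theta^2t^2\tr M .
\end{equation}
At this point $He=ke-\theta ty$. By \eqref{eqs}, $L(y\otimes y)=2H^2-2\eps V\,y\otimes y$ and $\dive H=2Hy-\eps Vy$. Hence
\begin{align}
LM_{ee}&=2(1+\theta)\big(k^2-2\theta kt^2+\theta^2t^2Y\big)-\eps Vk+\eps(\eps-\theta)Vt^2-Lk,\nonumber\\
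(\dive M)\cdot e&=t\,\big[(2+\theta)k-k'-\theta(1+\theta)Y-(\eps-\theta)V-\theta\omega\big],\label{div}\\
\tr M&=(1+\theta)Y+V-\omega-Nk .\nonumber
\end{align}
Moreover, \eqref{kk} gives $Lk=k'(V-\omega-Y)+k''Y\ge-\eps bk(V-Y)$. We insert these expressions in \eqref{mp}. The terms in $t^2Y$ cancel, and those containing $\omega$ or $N$ are nonpositive. What remains is
\begin{equation}\label{mp2}
0\le\eps bk\Big[\Big((1+\theta)\kappa-\frac s4\Big)V-Y\Big]+\Gamma t^2,
\end{equation}
where
$$
\Gamma=4\theta(k-k')+(\eps-2\theta)(\eps-3\theta)V=\frac85\,\eps(1+\eps b)k-\frac{\eps^2V}{25}.
$$
Now $\eps V=\frac{2k}{\kappa b}\ge\frac{30k}b$ and $\eps\le\frac1{16}$. Since $\frac b2+\frac6{5b}\ge\frac{17}{10}$ for $0<b\le1$, we get
$$
\Gamma\le\eps k\Big(\frac{17}{10}-\frac6{5b}\Big)\le\frac12\,\eps bk .
$$
As $t^2\le Y$, inequality \eqref{mp2} implies $\frac Y{2V}+\frac s4\le(1+\theta)\kappa$ at $x_1$. Dividing by $\kappa<\frac1{15}$ and using \eqref{grad}, we arrive at
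$$
\frac25\log\frac1s+\frac{15}4\,s\le1+\theta .
$$
But $\log\frac1s\ge\log9+1-9s>3-9s$, so the left side exceeds $\frac65$. This is a contradiction.
\end{proof}

\begin{lemma}\label{ball}
If $\om$ is a ball and $\omega=0$, then every solution is admissible.
\end{lemma}

\begin{proof}
By Theorem C, $\varphi=\varphi(r)$ with $\varphi'>0$ for $r>0$. The matrix $M=H+\theta\,y\otimes y$ has tangential eigenvalues $\varphi'/r>0$ and radial eigenvalue $\rho=\varphi''+\theta\varphi'^2$, and $M(0)=\frac1NV(0)I$. Suppose that $\rho$ has a first zero $r>0$. There
$$
T:=\tr M=(N-1)\frac{\varphi'}r=(1+\theta)\varphi'^2+V,
$$
so that $\varphi'<(N-1)/r$. The radial component of $\dive M$ at this point is $\rho'-T/r$. Formula \eqref{div} uses only the equation and $Me=0$. Applied with $k=0$, it shows that this component is at least $-\eps\varphi'T$. Thus
$$
\rho'\ge T\Big(\frac1r-\eps\varphi'\Big)>0,
$$
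which is impossible at a first zero. Hence $M$ is positive definite, and Proposition \ref{hess} applies.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec6}
By Proposition \ref{rig} it is enough to find one admissible solution. Being unique, it is then a ground state and has Morse index one, and the last assertion of the theorem follows from \eqref{adm}.

Assume first that $\pa\om$ is smooth with positive principal curvatures. For $t\in[0,1]$ consider $(\mathbf L)_{t\omega}$ on the Minkowski combination $\om_t=(1-t)B_1+t\om$. These domains are reflection symmetric, smooth and positively curved, and they depend smoothly on $t$. Let $\mathcal T$ be the set of those $t$ for which an admissible solution exists. By Lemma \ref{ball}, $0\in\mathcal T$. For $t\in\mathcal T$, the admissible solution is the only one by Proposition \ref{rig}, and so it is a ground state. Since \eqref{adm} is preserved under $C^2_{\rm loc}$ limits, Lemma \ref{comp} shows that $\mathcal T$ is closed.

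To see that $\mathcal T$ is open, let $t_j\to t\in\mathcal T$ and let $U_j$ be ground states for $t_j$. By Lemma \ref{comp} and uniqueness at $t$, they converge to the admissible solution on $\om_t$. By the uniform $L^\infty$ bound and global elliptic estimates, the convergence holds in $C^2$ up to the boundary, once the domains are identified by diffeomorphisms close to the identity. For large $j$, the matrix $H+\theta\,y\otimes y$ of $U_j$ is then positive definite in a boundary layer of fixed width, by \eqref{bdry}. It is positive definite on the remaining compact set because the limit satisfies \eqref{adm}. Proposition \ref{hess} gives $t_j\in\mathcal T$. We conclude that $\mathcal T=[0,1]$.

A general $\om$ is a Hausdorff limit of smooth, positively curved convex domains with the same symmetries. To obtain them, use the regularization of the support function in \cite[Section 3.4]{Schneider}, which commutes with orthogonal maps, and add a small ball. The ground states of these domains are admissible, and Lemma \ref{comp} provides an admissible solution on $\om$. \qed

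\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}
We write $G$ for the Dirichlet Green operator of $\om$, which is compact on $C(\overline\om)$. Both proofs concern the equation
\begin{equation}\label{fix}
u=\gamma+G(u_+^p),\qquad\gamma\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\gamma=\mu^{1/(p-1)}>0$, the formula $u=\gamma(1+v)$ gives a bijection between the solutions of $\pqm$ and those of \eqref{fix}. By Theorem C, applied to $v$, each of them attains its maximum at the origin. These maxima are uniformly bounded. Otherwise a sequence of rescalings $u(0)^{-1}u(u(0)^{-(p-1)/2}x)$ would converge to a positive solution of $-\Delta u=u^p$ in $\R^N$. No such solution exists, by \cite{GS} if $N\ge3$, and because positive superharmonic functions are constant if $N=2$.

Hence, as $\gamma\to0^+$, the solutions of \eqref{fix} accumulate in $C(\overline\om)$ at solutions with $\gamma=0$. By Theorem \ref{thm1}, these are $0$ and $U$. The map $(\gamma,u)\mapsto u-\gamma-G(u_+^p)$ is of class $C^1$. Its derivative in $u$ is the identity at $0$, and it is invertible at $U$ by nondegeneracy and the Fredholm alternative. The implicit function theorem gives exactly one solution near each of the two points for small $\gamma$, with $C^1$ dependence on $\gamma$. On the branch through $0$ we have $u=O(\gamma)$, so $v=\gamma^{-1}G(u^p)=O(\mu)$. On the other branch $\gamma v\to U$.
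\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let us call $\mathcal I(u)=\ino u^p$ the current of a solution of \eqref{fix}. A solution with $\mathcal I(u)=\lm^{p/(p-1)}>0$ yields a solution of $\prl$ through $u=\lm^{1/(p-1)}(\alpha+\lm\psi)$, where $\alpha=\lm^{-1/(p-1)}\gamma$. A dilation of $\om$ multiplies all currents by the same factor. Thus, in order to compare currents, we may dilate $\om$ so that its inradius is $1$ and $|\om|>r_0^{-N}$.

By John's ellipsoid theorem, $\om$ now lies in a slab of width $2N$, so $G(1)\le N^2/2$. Define $\gamma_0$ by $pN^2(2\gamma_0)^{p-1}=1$. For $0\le\gamma\le\gamma_0$, the right side of \eqref{fix} maps $\{0\le u\le2\gamma_0\}$ into itself, with Lipschitz constant $\frac12$. Its fixed point $u_\gamma\ge\gamma$ depends continuously on $\gamma$ and vanishes for $\gamma=0$. Therefore every current in $(0,\gamma_0^p|\om|\,]$ is attained by a solution with $\gamma>0$.

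On the other hand, let $U$ be a ground state of $(\mathbf L)_0$. Since $S(\om,0)\le S(B_1,0)$, H\"older's inequality gives
$$
\mathcal I(U)\le C(N,p)\,|\om|^{\frac1{p+1}} .
$$
If $r_0$ is small enough, then $2^{p/(p-1)}\mathcal I(U)\le\gamma_0^p|\om|$.

We return to the domain of unit volume and let $\lm^\sharp$ be the value of $\lm$ corresponding to $U$. This solution has $\alpha=0$, so $\lm_+\le\lm^\sharp$. We have just shown that $\prl$ has a solution with $\alpha>0$ for every $\lm\in(0,2\lm^\sharp]$. Suppose that $\lm_*>\lm_+$. By the definition of $\lm_+$, there is a solution with $\alpha\le0$ for some $\lm$ with $\lm_+\le\lm<\min\{\lm_*,2\lm^\sharp\}$. For this $\lm$ problem $\prl$ has two solutions, which contradicts Theorem B.
\end{proof}

\end{document}
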